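\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amsfonts,bm,enumitem}

\newcommand{\In}{\mathrm{in}}
\newcommand{\Out}{\mathrm{out}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pto}{\overset{\mathrm{p}}{\to}}
\newcommand{\op}{o_{\mathrm{p}}}
\newcommand{\Op}{O_{\mathrm{p}}}
\newcommand{\x}{\bm{x}}
\newcommand{\xh}{\hat{\bm{x}}}
\newcommand{\A}{\bm{A}}
\newcommand{\cS}{\mathcal{S}}

\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Short Proof of State Evolution for Generalized Approximate
Message-Passing with Sublinear Sparsity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper revisits Takeuchi's state evolution theorem for generalized
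approximate message-passing (GAMP) with sublinear sparsity. The theorem
predicts the unnormalized square error when a $k$-sparse vector in $N$
dimensions is estimated from about $\delta k\log(N/k)$ generalized linear
measurements. Its original proof is a joint induction over ten properties. We
derive it from two Gram--Schmidt identities and one law of large numbers. No
Gram matrix is inverted, so the proof also covers recursions that stall or
reach zero error. One hypothesis needs a correction: it is printed for
perturbations independent of the effective noise, but the original proof
applies it to dependent ones. A counterexample shows that the printed statement
is false. We prove the theorem with its hypotheses in the form in which the
original proof uses them. The corrected hypothesis is verified for the Bayesian
inner denoiser whenever the rank condition of the original proof holds, and in
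further cases.
\end{abstract}

\section{Introduction}
\subsection{Compressed Sensing}
\IEEEPARstart{S}{uppose} that a $k$-sparse vector $\x\in\R^{N}$ is observed
through
\begin{equation}\label{model}
\bm{y}=g(\bm{z},\bm{w}),\qquad \bm{z}=\A\x ,
\end{equation}
where $\A$ is an $M\times N$ standard Gaussian matrix, $\bm{w}$ is noise, and
$g$ acts element-wise. We take $\A$, $\x$, and $\bm{w}$ to be independent and
write $L=\log(N/k)$. All limits refer to the \emph{sublinear sparsity limit}
\[
k,N\to\infty,\qquad \frac{\log k}{\log N}\to\gamma\in[0,1),\qquad
\frac{M}{kL}\to\delta>0 .
\]
An estimator $\xh$ is judged by its unnormalized square error
$\|\xh-\x\|^{2}$.

\subsection{Linear Sparsity}
Approximate message-passing (AMP)~\cite{DMM} and generalized AMP
(GAMP)~\cite{Rangan} were developed for $k$ and $M$ proportional to $N$. Their
errors follow a deterministic recursion, called state evolution. The classical
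proofs~\cite{BM,JM} use Bolthausen's conditioning technique~\cite{Bolthausen};
see \cite{Feng} for a survey. These proofs invert the Gram matrices of past
messages. One must then bound the smallest eigenvalues from below, or perturb
the algorithm and remove the perturbation by Lipschitz continuity~\cite{BMN}.

Conditioning is more transparent in an orthonormal basis. Lu~\cite{Lu}
generated a Gaussian matrix one direction at a time to simulate iterative
algorithms. Li and Wei~\cite{LW22,LW24} and Chen, Shen, and Xu~\cite{CSX} used
such decompositions for non-asymptotic analysis of AMP and GAMP.
Reeves~\cite{Reeves} derived state evolution from a related coupling, for
Lipschitz nonlinearities and a positive definite covariance.

\subsection{Sublinear Sparsity}
Truong~\cite{Truong} analyzed AMP for sublinear sparsity with a normalized
error measure. Takeuchi~\cite[Theorem~1]{Tak} stated state evolution for the
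unnormalized error of GAMP, and later treated orthogonally invariant
matrices~\cite{TakO}. In this regime the Bayesian inner denoiser approaches a
hard threshold, so results that need a uniform Lipschitz constant do not apply.

The proof in \cite[Appendices~A and~B]{Tak} is the only one known to us. It
propagates ten properties, (Oa)--(Oe) and (Ia)--(Ie), and treats the first
iteration separately. Two of the properties are eigenvalue bounds. For these,
and for the empirical convergence in the outer module, it refers to earlier
papers.

\subsection{Contributions}
The first contribution is a short, self-contained proof of state evolution
(Theorem~\ref{thm}). It starts from a Gram--Schmidt decomposition, whose idea
is taken from \cite{Lu,LW22,LW24,Reeves,CSX}. We never try to identify the
limits of the Gram--Schmidt coefficients. They are bounded, and a compactness
argument shows that this suffices. Pseudo-inverses, eigenvalue bounds,
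conditional laws of large numbers, and the separate first iteration are then
unnecessary.

The second contribution concerns the statement itself.
Proposition~\ref{prop_counter} shows that \cite[Theorem~1]{Tak} is false under
the printed wording of its assumption on the inner denoiser. We therefore
impose that assumption on the kind of inputs to which the original proof
applies it. Remarks~\ref{rem_outer} and~\ref{rem_inner} list all differences
from the printed hypotheses.

The third contribution is a direct check of the corrected assumption for the
Bayesian inner denoiser (Proposition~\ref{prop_Bayes}), which is the main
application in \cite{Tak}. Neither proposition is used to prove
Theorem~\ref{thm}.

\subsection{Organization}
Section~\ref{sec_GAMP} recalls the algorithm. Section~\ref{sec_main} states the
main results, Section~\ref{sec_Bayes} treats Bayesian denoising, and
Section~\ref{sec_concl} concludes. The whole proof of Theorem~\ref{thm} is in
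Appendix~\ref{app_thm}. The other two appendices prove the propositions.

\subsection{Notation}
The Euclidean norm is $\|\cdot\|$. Scalar functions are measurable and act
element-wise. Coefficient vectors of different lengths are padded with zeros.
The symbols $\pto$, $\op$, and $\Op$ refer to convergence and boundedness in
probability, in norm for vectors. The abbreviation w.h.p.\ means with
probability tending to one. Constants $C$ do not depend on $N$.

Convergence $\nu_{n}\to\nu$ in the Wasserstein distance $W_{2}$ is equivalent
to weak convergence together with convergence of second
moments~\cite[Theorem~6.9]{Villani}. By Skorokhod's representation and uniform
integrability, it has the following consequence.
\begin{itemize}
\item[(W)] Suppose that $|\psi_{n}(p)|\le C(1+\|p\|^{2})$ and that, for
$\nu$-almost every $p$, $p_{n}\to p$ implies $\psi_{n}(p_{n})\to\psi(p)$. Then
$\int\psi_{n}\,d\nu_{n}\to\int\psi\,d\nu$.
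\end{itemize}

\section{Generalized Approximate Message-Passing}\label{sec_GAMP}
Let $P=\E\|\x\|^{2}$. The algorithm of \cite{Tak} starts from $\xh_{0}=\bm{0}$,
$\bm{z}_{0}=\bm{0}$, and $v_{\In,0}=P$. In iteration $t$, the outer module
computes
\begin{equation}\label{outer}
\xi_{\Out,t}=\frac{\bm{1}^{\T}\partial f_{\Out,t}(\bm{z}_{t},\bm{y};v_{\In,t})}{M},
\qquad
\bm{m}_{t}=\frac{f_{\Out,t}(\bm{z}_{t},\bm{y};v_{\In,t})}{\xi_{\Out,t}},
\qquad
v_{\Out,t}=\frac{\|\bm{m}_{t}\|^{2}}{M}.
\end{equation}
Here $\partial$ is the derivative in the first variable, set to zero where it
does not exist. We put $\bm{m}_{t}=\bm{0}$ if $\xi_{\Out,t}=0$. The inner
module computes
\begin{equation}\label{inner}
\x_{t}=\xh_{t}-\frac{1}{M}\A^{\T}\bm{m}_{t},\qquad
\xh_{t+1}=f_{\In,t}(\x_{t};v_{\Out,t}),
\end{equation}
where $f_{\In,t}$ may depend on $N$. The next iteration starts from
\begin{equation}\label{feedback}
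\bm{z}_{t+1}=\A\xh_{t+1}+\bar{\xi}_{\In,t}\bm{m}_{t},\qquad
v_{\In,t+1}=\bar{\xi}_{\In,t}v_{\Out,t}.
\end{equation}
The Onsager coefficient $\bar{\xi}_{\In,t}$ is the constant defined in
(\ref{SE_in}) below.

\section{Main Results}\label{sec_main}
\subsection{Assumptions and Definitions}
The assumptions are numbered as in \cite{Tak}. The index $T$ of the last
iteration is fixed.

\begin{assumption}\label{ass_x}
The support $\cS$ of $\x$ is uniform among sets of size $k$. The variables
$u_{n}=\sqrt{k}x_{n}$, $n\in\cS$, are independent copies of a fixed $U\neq0$
with $\E[U^{2}]=P<\infty$.
\end{assumption}

\begin{assumption}\label{ass_A}
The entries of $\A$ are independent $\mathcal{N}(0,1)$ variables.
\end{assumption}

\begin{assumption}\label{ass_w}
The empirical law of $\bm{w}$ converges in $W_{2}$, in probability, to the law
of a random variable $W$.
\end{assumption}

State evolution recursively defines centered, jointly Gaussian variables
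$Z,Z_{0},Z_{1},\ldots$, independent of $W$. It starts from $\E[Z^{2}]=P$,
$Z_{0}=0$, and $\tilde{v}_{\In,0}=\bar{v}_{\In,0}=P$. Write
$\phi_{t}(p,z,w;v)=f_{\Out,t}(p,g(z,w);v)$. The outer step is
\begin{equation}\label{SE_out}
\begin{aligned}
\bar{\xi}_{\Out,t}&=\E[\partial\phi_{t}(Z_{t},Z,W;\tilde{v}_{\In,t})], &
M_{t}&=\phi_{t}(Z_{t},Z,W;\tilde{v}_{\In,t})/\bar{\xi}_{\Out,t},\\
\bar{v}_{\Out,t}&=\E[M_{t}^{2}], &
\bar{\eta}_{t}&=\E[Z(Z_{t}-M_{t})]/P .
\end{aligned}
\end{equation}
Let $\bm{\omega}_{0},\ldots,\bm{\omega}_{t}$ be centered, jointly Gaussian
vectors, independent of $\x$, with
$\E[\bm{\omega}_{s}\bm{\omega}_{t}^{\T}]=M^{-1}\E[M_{s}M_{t}]\bm{I}_{N}$. Put
$\bar{\x}_{t+1}=f_{\In,t}(\bar{\eta}_{t}\x+\bm{\omega}_{t};\bar{v}_{\Out,t})$.
The inner step is
\begin{equation}\label{SE_in}
\mu_{0,t+1}=\lim\E[\x^{\T}\bar{\x}_{t+1}],\qquad
\mu_{s+1,t+1}=\lim\E[\bar{\x}_{s+1}^{\T}\bar{\x}_{t+1}],\qquad
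\bar{\xi}_{\In,t}=\frac{\lim\E[\bm{\omega}_{t}^{\T}\bar{\x}_{t+1}]}{\bar{v}_{\Out,t}}
\end{equation}
for $0\le s\le t$. Finally, set $\E[ZZ_{t+1}]=\mu_{0,t+1}$,
$\E[Z_{s+1}Z_{t+1}]=\mu_{s+1,t+1}$, and
\begin{equation}\label{SE_v}
\tilde{v}_{\In,t+1}=\bar{\xi}_{\In,t}\bar{v}_{\Out,t},\qquad
\bar{v}_{\In,t+1}=\mu_{t+1,t+1}-2\mu_{0,t+1}+P .
\end{equation}

\begin{assumption}\label{ass_out}
For $t\le T$ and all $v$ near $\tilde{v}_{\In,t}$, the function $\phi_{t}$ is
$C$-Lipschitz in its first variable, and
$|\phi_{t}(0,z,w;v)|\le C(1+|z|+|w|)$. Almost surely,
$(Z_{t},Z,W;\tilde{v}_{\In,t})$ is a continuity point of $\phi_{t}$ and
$\partial\phi_{t}$.
\end{assumption}

\begin{assumption}\label{ass_SE}
The recursion is well defined for $t\le T$. That is,
$\bar{\xi}_{\Out,t}\neq0$, $\bar{v}_{\Out,t}>0$, and the limits in
(\ref{SE_in}) exist and are finite.
\end{assumption}

\begin{remark}\label{rem_outer}
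In \cite{Tak}, $\bar{\eta}_{t}$ and $\bar{\xi}_{\In,t}$ are written with
expected derivatives, which the proof converts to correlations by Stein's
lemma. The definitions agree whenever that lemma applies. We use correlations
from the start, as in \cite{Reeves}, because a pointwise derivative misses
jumps; this issue in \cite{Tak} was noted in \cite{RTA}.

Assumption~\ref{ass_out} spells out how piecewise Lipschitz continuity is used
in \cite{Tak}. Singular points have probability zero, $v_{\In,t}$ can be
replaced with its limit, and Stein's lemma holds in the first variable. Jumps
in $(z,w)$, as in 1-bit sensing, are allowed. We drop three hypotheses of
\cite{Tak}: smoothness of the distribution function of $U$, absolute continuity
of $W$, and $\bar{v}_{\In,t+1}>0$.
\end{remark}

\begin{definition}[Admissible Inputs]\label{def_adm}
Let $\bm{H}_{s}=[\bm{h}_{0},\ldots,\bm{h}_{s}]$ have standard Gaussian columns
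in $\R^{N}$. Given random $\bm{c}_{s}\in\R^{s+1}$ and $\bm{e}_{s}\in\R^{N}$,
put
\[
\bm{r}_{s}=\bar{\eta}_{s}\x+M^{-1/2}\bm{H}_{s}\bm{c}_{s},\qquad
f_{s}=f_{\In,s}(\,\cdot\,;\|\bm{c}_{s}\|^{2}).
\]
The inputs $\{\bm{r}_{s}+\bm{e}_{s}\}_{s=0}^{t}$ are \emph{admissible} if, for
all $s'\le s\le t$,
\begin{itemize}
\item $\bm{h}_{s}$ is independent of
$(\x,\bm{H}_{s-1},\bm{c}_{0},\ldots,\bm{c}_{s},\bm{e}_{0},\ldots,\bm{e}_{s-1})$;
\item $\bm{e}_{s}$ lies in the span of $\x$ and the earlier outputs
$f_{j}(\bm{r}_{j}+\bm{e}_{j})$, $j<s$;
\item $\bm{c}_{s'}^{\T}\bm{c}_{s}\pto\E[M_{s'}M_{s}]$ and
$\|\bm{e}_{s}\|\pto0$.
\end{itemize}
\end{definition}

\begin{assumption}\label{ass_in}
For $s\le t\le T$ and admissible inputs,
\begin{enumerate}[label=(\alph*)]
\item $\x^{\T}f_{t}(\bm{r}_{t})\pto\mu_{0,t+1}$ and
$f_{s}(\bm{r}_{s})^{\T}f_{t}(\bm{r}_{t})\pto\mu_{s+1,t+1}$;
\item $\|f_{t}(\bm{r}_{t}+\bm{e}_{t})-f_{t}(\bm{r}_{t})\|\pto0$;
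\item $M^{-1/2}\bm{H}_{t}^{\T}f_{t}(\bm{r}_{t}+\bm{e}_{t})
-\bar{\xi}_{\In,t}\bm{c}_{t}\pto\bm{0}$.
\end{enumerate}
\end{assumption}

\begin{remark}\label{rem_inner}
These are the three limits postulated in \cite[Assumption~6]{Tak}. They concern
only the denoisers and do not involve $\A$. In \cite{Tak} they are printed for
$\bm{r}_{s}=\bar{\eta}_{s}\x+\bm{\omega}_{s}$, the parameter
$\bar{v}_{\Out,s}$, and a vanishing $\bm{e}_{t}$ \emph{independent} of the
noise vectors. The third limit is written there as
\begin{equation}\label{printed}
\bm{\omega}_{s}^{\T}f_{t}(\bm{r}_{t}+\bm{e}_{t})
-\E[\bm{\omega}_{s}^{\T}f_{t}(\bm{r}_{t})]\pto0 .
\end{equation}
This is (c) in another basis when the matrix $(\E[M_{s'}M_{s}])$ is
nonsingular, as the original proof requires.

The printed wording does not imply Assumption~\ref{ass_in}. However, the proofs
of (Ic) and (Id) in \cite[Appendix~B]{Tak} invoke the three limits for inputs
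of the kind in Definition~\ref{def_adm}. The noise there has random
coefficients with Gram matrix $(\bm{m}_{s'}^{\T}\bm{m}_{s}/M)$, the parameter
is $v_{\Out,t}$, and the perturbation is a combination of
$\x,\xh_{1},\ldots,\xh_{t}$. Such a perturbation depends on the noise.
\end{remark}

\subsection{State Evolution}
\begin{theorem}\label{thm}
Under Assumptions~\ref{ass_x}--\ref{ass_in}, GAMP satisfies
\[
\|\xh_{t+1}-\x\|^{2}\pto\bar{v}_{\In,t+1}\qquad\text{for } t=0,\ldots,T .
\]
\end{theorem}
\begin{IEEEproof}
The proof is given in Appendix~\ref{app_thm}.
\end{IEEEproof}

The next result shows that a correction such as that in Remark~\ref{rem_inner}
cannot be avoided.

\begin{proposition}\label{prop_counter}
There is an instance that satisfies Assumptions~1--6 of \cite{Tak} as printed,
for which $\bar{v}_{\In,3}=1$ but $\|\xh_{3}-\x\|\pto0$. Its denoisers are
Lipschitz for each $N$ and ignore their variance parameters.
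\end{proposition}
\begin{IEEEproof}
The instance is constructed in Appendix~\ref{app_counter}.
\end{IEEEproof}

\section{Bayesian GAMP}\label{sec_Bayes}
\subsection{Bayesian Estimator}
Let $X$ equal $U$ with probability $k/N$ and zero otherwise. This is a spike
and slab prior~\cite{JS}. For $Y=X+\Omega$ with independent
$\Omega\sim\mathcal{N}(0,\tau^{2}/(2L))$, define
\[
\pi(y;\tau)=\Pr(X\neq0\mid Y=y),\qquad F(y;\tau)=\E[X\mid Y=y].
\]
The Bayesian inner denoiser of \cite{Tak} is
\begin{equation}\label{Bayes}
f_{\In,t}(r;v)=\frac{1}{\sqrt{k}}
F\Bigl(\frac{\sqrt{k}\,r}{\bar{\eta}_{t}};\tau\Bigr),\qquad
\tau=\Bigl(\frac{2kLv}{M\bar{\eta}_{t}^{2}}\Bigr)^{1/2}.
\end{equation}
Its limiting threshold is
$\bar{\tau}_{t}=\{2\bar{v}_{\Out,t}/(\delta\bar{\eta}_{t}^{2})\}^{1/2}$.

\subsection{State Evolution for Bayesian GAMP}
\begin{proposition}\label{prop_Bayes}
Use the denoisers (\ref{Bayes}) under
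Assumptions~\ref{ass_x}--\ref{ass_out}. For each $t\le T$, suppose that
$\bar{\xi}_{\Out,t}$, $\bar{v}_{\Out,t}$, and $\bar{\eta}_{t}$ are non-zero,
that $\Pr(|U|=\bar{\tau}_{t})=0$, and that at least one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $\bar{\tau}_{t}$ is outside the closed support of $|U|$;
\item the covariance matrix of $(Z,Z_{1},\ldots,Z_{t})$ is nonsingular.
\end{enumerate}
Then Assumptions~\ref{ass_SE} and~\ref{ass_in} hold, with
\begin{equation}\label{SE_Bayes}
\bar{v}_{\In,t+1}=\E[U^{2}1(|U|<\bar{\tau}_{t})],\qquad
\tilde{v}_{\In,t+1}=\bar{\eta}_{t}\bar{v}_{\In,t+1}.
\end{equation}
\end{proposition}
\begin{IEEEproof}
The verification is carried out in Appendix~\ref{app_Bayes}.
\end{IEEEproof}

Condition (ii) is implied by the eigenvalue bound (Ie), on which the proof in
\cite{Tak} rests. Condition (i) covers additional cases, including both sides
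of the following threshold from \cite{Tak}.

\begin{corollary}
Under Assumptions~\ref{ass_x}--\ref{ass_w}, let $g(z,w)=z+w$,
$\E[W^{2}]=\sigma^{2}>0$, and $|U|=\sqrt{P}$. Use $f_{\Out,t}(p,y;v)=p-y$ and
(\ref{Bayes}), and put $\delta^{*}=2(1+\sigma^{2}/P)$. For each $t\ge1$, the
error $\|\xh_{t}-\x\|^{2}$ tends in probability to $0$ if $\delta>\delta^{*}$,
and to $P$ if $\delta<\delta^{*}$.
\end{corollary}
\begin{IEEEproof}
Here $M_{t}=Z_{t}-Z-W$, so $\bar{\eta}_{t}=1$ and
$\bar{\tau}_{t}^{2}=2(\sigma^{2}+\bar{v}_{\In,t})/\delta$. By induction and
(\ref{SE_Bayes}), $\bar{\tau}_{t}^{2}<P$ for all $t$ in the first case, and
$\bar{\tau}_{t}^{2}>P$ for all $t$ in the second. Thus (i) holds throughout,
and Theorem~\ref{thm} applies.
\end{IEEEproof}

For $\delta<\delta^{*}$ we have $\|\xh_{1}\|\pto0$. Hence (Ie) fails in this
case, although $\bar{v}_{\In,1}>0$.

\section{Conclusions}\label{sec_concl}
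State evolution for sublinear sparsity reduces to two cancellations in
Gram--Schmidt coordinates, and needs no rank condition. The assumption on the
inner denoiser has been stated for perturbations built from earlier estimates,
since the printed version is insufficient.

Two questions are not settled here. One is whether independent perturbations
suffice for general denoisers when all covariance matrices are nonsingular. The
other is whether Proposition~\ref{prop_Bayes} extends to the case in which both
(i) and (ii) fail.

\appendices

\section{Proof of Theorem~\ref{thm}}\label{app_thm}
\subsection{Overview}
We write $\x_{t}$ and $\bm{z}_{t+1}$ in terms of independent Gaussian vectors,
with one explicit remainder each. A law of large numbers removes the first
remainder, and Assumption~\ref{ass_in}(c) removes the second.

\subsection{Error Model}
Apply Gram--Schmidt orthonormalization to $\x,\xh_{1},\xh_{2},\ldots$ to obtain
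$\bm{q}_{0},\bm{q}_{1},\ldots$, and to $\bm{m}_{0},\bm{m}_{1},\ldots$ to obtain
$\bm{v}_{0},\bm{v}_{1},\ldots$. A zero residual gives the zero vector. Let
$\bm{Q}_{t}=[\bm{q}_{0},\ldots,\bm{q}_{t}]$ and
$\bm{V}_{t}=[\bm{v}_{0},\ldots,\bm{v}_{t}]$. The coordinate vectors
\[
\bm{a}=\bm{Q}_{t}^{\T}\x,\qquad \bm{a}_{t}=\bm{Q}_{t}^{\T}\xh_{t},\qquad
\bm{c}_{t}=-M^{-1/2}\bm{V}_{t}^{\T}\bm{m}_{t}
\]
have the same inner products as $\x$, $\xh_{t}$, and $M^{-1/2}\bm{m}_{t}$. In
particular, $\|\bm{c}_{t}\|^{2}=v_{\Out,t}$.

\begin{lemma}[cf.\ \cite{Lu,LW24,CSX}]\label{lem_GS}
On an enlarged probability space there are independent standard Gaussian
vectors $\bm{g}_{i}\in\R^{M}$ and $\bm{h}_{j}\in\R^{N}$, independent of
$(\x,\bm{w})$, with the following properties. The vector $\bm{h}_{t}$ is
independent of the collection of $\x$, $\bm{H}_{t-1}$, and all messages
computed before $\x_{t}$. With $\bm{G}_{t}=[\bm{g}_{0},\ldots,\bm{g}_{t}]$, we
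have $\bm{z}=\bm{G}_{t}\bm{a}$ and
\begin{align}
\A^{\T}\bm{m}_{t}&=-\sqrt{M}\bm{H}_{t}\bm{c}_{t}
+\bm{Q}_{t}\{\bm{G}_{t}^{\T}\bm{m}_{t}+\Op(\|\bm{m}_{t}\|)\},\label{GS1}\\
\A\xh_{t+1}&=\bm{G}_{t+1}\bm{a}_{t+1}
+\bm{V}_{t}\{\bm{H}_{t}^{\T}\xh_{t+1}+\Op(\|\xh_{t+1}\|)\}.\label{GS2}
\end{align}
\end{lemma}
\begin{IEEEproof}
Reveal $(\x,\bm{w})$, and then
$\A\bm{q}_{0},\A^{\T}\bm{v}_{0},\A\bm{q}_{1},\A^{\T}\bm{v}_{1},\ldots$ in this
order. Each direction is determined by what precedes it. Let $\bm{\Pi}_{Q}$ and
$\bm{\Pi}_{V}$ project onto the directions used so far. We maintain the
following invariant: given the past,
$\bm{\Pi}_{V}^{\perp}\A\bm{\Pi}_{Q}^{\perp}$ has the law of
$\bm{\Pi}_{V}^{\perp}\tilde{\A}\bm{\Pi}_{Q}^{\perp}$, where $\tilde{\A}$ is a
fresh standard Gaussian matrix. It holds initially.

Suppose that the next direction is $\bm{q}_{i}\neq\bm{0}$. Take a fresh
standard Gaussian vector $\tilde{\bm{g}}_{i}$ and reveal
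\[
\bm{g}_{i}=\bm{\Pi}_{V}^{\perp}\A\bm{q}_{i}+\bm{\Pi}_{V}\tilde{\bm{g}}_{i}.
\]
This determines $\A\bm{q}_{i}$, because $\bm{\Pi}_{V}\A$ is known. The vector
$\tilde{\A}\bm{q}_{i}$ is standard Gaussian and independent of
$\tilde{\A}(\bm{\Pi}_{Q}^{\perp}-\bm{q}_{i}\bm{q}_{i}^{\T})$. Hence
$\bm{g}_{i}$ is standard Gaussian given the past, and the invariant persists.
A direction $\bm{v}_{j}\neq\bm{0}$ is handled symmetrically, with
$\bm{h}_{j}=\bm{\Pi}_{Q}^{\perp}\A^{\T}\bm{v}_{j}+\bm{\Pi}_{Q}\tilde{\bm{h}}_{j}$.
For a zero direction, take the fresh vector itself. This proves the
independence claims. Also $\bm{g}_{0}=\A\bm{q}_{0}$, so
$\bm{z}=\bm{G}_{t}\bm{a}$.

Let $R_{ji}=\bm{h}_{j}^{\T}\bm{q}_{i}$ for $i\le j$, and
$R_{ji}=\bm{v}_{j}^{\T}\bm{g}_{i}$ for $i>j$. In each case the direction is
known before the Gaussian vector is drawn, so $\E[R_{ji}^{2}]\le1$. For
non-zero directions, the construction gives
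$\bm{v}_{j}^{\T}\A\bm{q}_{i}=\bm{v}_{j}^{\T}\bm{g}_{i}$ if $i\le j$, and
$\bm{v}_{j}^{\T}\A\bm{q}_{i}=\bm{h}_{j}^{\T}\bm{q}_{i}$ if $i>j$. In both cases
\[
\bm{v}_{j}^{\T}\A\bm{q}_{i}
=\bm{v}_{j}^{\T}\bm{g}_{i}+\bm{h}_{j}^{\T}\bm{q}_{i}-R_{ji}.
\]
For $j\le t$, the vector $\A^{\T}\bm{v}_{j}-\bm{h}_{j}$ lies in the range of
$\bm{Q}_{t}$. For $i\le t+1$, the vector $\A\bm{q}_{i}-\bm{g}_{i}$ lies in the
range of $\bm{V}_{t}$. Expanding them in these bases gives, again for non-zero
directions,
\[
\A^{\T}\bm{v}_{j}=\bm{h}_{j}
+\sum_{i\le t}\bm{q}_{i}(\bm{g}_{i}^{\T}\bm{v}_{j}-R_{ji}),\qquad
\A\bm{q}_{i}=\bm{g}_{i}
+\sum_{j\le t}\bm{v}_{j}(\bm{h}_{j}^{\T}\bm{q}_{i}-R_{ji}).
\]
Multiply by $\bm{v}_{j}^{\T}\bm{m}_{t}$ and $\bm{q}_{i}^{\T}\xh_{t+1}$,
respectively, and sum to obtain (\ref{GS1}) and (\ref{GS2}).
\end{IEEEproof}

Substitute (\ref{GS1}) into (\ref{inner}), and (\ref{GS2}) into
(\ref{feedback}). This gives
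\[
\x_{t}=\bar{\eta}_{t}\x+M^{-1/2}\bm{H}_{t}\bm{c}_{t}+\bm{e}_{t},\qquad
\bm{z}_{t}=\bm{G}_{t}\bm{a}_{t}+\sqrt{M}\bm{d}_{t},
\]
where $\bm{d}_{0}=\bm{0}$ and
\begin{align}
\bm{e}_{t}&=\bm{Q}_{t}\bigl\{\bm{a}_{t}-\bar{\eta}_{t}\bm{a}
-M^{-1}\bm{G}_{t}^{\T}\bm{m}_{t}+\Op(M^{-1/2}\|\bm{c}_{t}\|)\bigr\},
\label{err_e}\\
\bm{d}_{t+1}&=\bm{V}_{t}\bigl\{M^{-1/2}\bm{H}_{t}^{\T}\xh_{t+1}
-\bar{\xi}_{\In,t}\bm{c}_{t}+\Op(M^{-1/2}\|\xh_{t+1}\|)\bigr\}.
\label{err_d}
\end{align}
The inputs $\x_{t}$ therefore satisfy the first two conditions in
Definition~\ref{def_adm}. It remains to prove the third.

\subsection{State Evolution}
\begin{lemma}\label{lem_out}
Let $t\le T$. Suppose that the Gram matrix of $(\x,\xh_{0},\ldots,\xh_{t})$
tends in probability to the covariance matrix of $(Z,Z_{0},\ldots,Z_{t})$.
Suppose also that $\bm{d}_{s}\pto\bm{0}$ and $v_{\In,s}\pto\tilde{v}_{\In,s}$
for $s\le t$. Then, for $s\le t$,
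\begin{equation}\label{LLN}
\bm{c}_{s}^{\T}\bm{c}_{t}\pto\E[M_{s}M_{t}],\qquad
M^{-1}\bm{G}_{t}^{\T}\bm{m}_{t}-(\bm{a}_{t}-\bar{\eta}_{t}\bm{a})\pto\bm{0}.
\end{equation}
\end{lemma}
\begin{IEEEproof}
Let $\bm{\Gamma}\sim\mathcal{N}(\bm{0},\bm{I}_{t+1})$ be independent of $W$.
The empirical law of the rows of $[\bm{G}_{t},\bm{w}]$ tends in $W_{2}$, in
probability, to the law of $(\bm{\Gamma},W)$. Indeed, the second moments
converge. Given $\bm{w}$, the average of a bounded continuous function over the
rows has variance $O(1/M)$, and its conditional mean converges by
Assumption~\ref{ass_w}.

By the subsequence criterion for convergence in probability, we may assume that
this limit and those in the hypothesis hold almost surely. Fix an outcome. The
vectors $\bm{a},\bm{a}_{0},\ldots,\bm{a}_{t}$ are bounded in $\R^{t+1}$. It is
therefore enough to check (\ref{LLN}) along subsequences on which they
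converge, say to $\bar{\bm{a}},\bar{\bm{a}}_{0},\ldots,\bar{\bm{a}}_{t}$. The
Gram matrix of these limits is the given covariance matrix, so we may take
$Z=\bar{\bm{a}}^{\T}\bm{\Gamma}$ and $Z_{s}=\bar{\bm{a}}_{s}^{\T}\bm{\Gamma}$.

Now $\bm{z}-\bm{G}_{t}\bar{\bm{a}}$ and
$\bm{z}_{s}-\bm{G}_{t}\bar{\bm{a}}_{s}$ have norm $o(\sqrt{M})$. Hence the
empirical law of the rows of
$[\bm{G}_{t},\bm{w},\bm{z},\bm{z}_{0},\ldots,\bm{z}_{t}]$ tends in $W_{2}$ to
the law of $(\bm{\Gamma},W,Z,Z_{0},\ldots,Z_{t})$. By
Assumption~\ref{ass_out}, fact (W) applies to $\partial\phi_{s}$,
$\phi_{s}\phi_{t}$, and $\bm{\Gamma}\phi_{t}$. It gives
\[
\xi_{\Out,s}\to\bar{\xi}_{\Out,s},\qquad
M^{-1}\bm{m}_{s}^{\T}\bm{m}_{t}\to\E[M_{s}M_{t}],\qquad
M^{-1}\bm{G}_{t}^{\T}\bm{m}_{t}\to\E[\bm{\Gamma}M_{t}].
\]

We finally check that
$\E[\bm{\Gamma}M_{t}]=\bar{\bm{a}}_{t}-\bar{\eta}_{t}\bar{\bm{a}}$. The two
sides have the same inner product with $\bar{\bm{a}}$, by the definition of
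$\bar{\eta}_{t}$. Let $\bm{b}$ be a unit vector orthogonal to $\bar{\bm{a}}$.
The coordinate $\bm{b}^{\T}\bm{\Gamma}$ enters $M_{t}$ only through $Z_{t}$.
Gaussian integration by parts in this coordinate yields
\[
\E[\bm{b}^{\T}\bm{\Gamma}\,M_{t}]
=\bm{b}^{\T}\bar{\bm{a}}_{t}\,\frac{\E[\partial\phi_{t}]}{\bar{\xi}_{\Out,t}}
=\bm{b}^{\T}\bar{\bm{a}}_{t},
\]
as required.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm}]
We prove the following for $t=0,\ldots,T+1$:
\begin{equation}\label{IH}
\x_{0},\ldots,\x_{t-1}\text{ are admissible, and }
\bm{d}_{0},\ldots,\bm{d}_{t}\pto\bm{0}.
\end{equation}
This is trivial for $t=0$. Suppose that it holds for some $t\le T$. The weak
law of large numbers gives $\|\x\|^{2}\pto P$. By
Assumption~\ref{ass_in}(a),(b) and the Cauchy--Schwarz inequality, the Gram
matrix of $(\x,\xh_{0},\ldots,\xh_{t})$ tends to the covariance matrix of
$(Z,Z_{0},\ldots,Z_{t})$. Moreover,
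$v_{\In,s}=\bar{\xi}_{\In,s-1}\|\bm{c}_{s-1}\|^{2}\pto\tilde{v}_{\In,s}$ for
$1\le s\le t$.

Thus Lemma~\ref{lem_out} applies. By (\ref{LLN}) and (\ref{err_e}), the inputs
$\x_{0},\ldots,\x_{t}$ are admissible. Assumption~\ref{ass_in}(a),(b) now gives
\[
\|\xh_{t+1}-\x\|^{2}\pto\mu_{t+1,t+1}-2\mu_{0,t+1}+P=\bar{v}_{\In,t+1}.
\]
In particular, $\|\xh_{t+1}\|=\Op(1)$. Assumption~\ref{ass_in}(c) and
(\ref{err_d}) then give $\bm{d}_{t+1}\pto\bm{0}$. This proves (\ref{IH}) for
$t+1$, and with it the theorem.
\end{IEEEproof}

\section{Proof of Proposition~\ref{prop_counter}}\label{app_counter}
\subsection{Construction}
Take $U=1$, $k=\lceil\log\log N\rceil$, $M=\lceil100kL\rceil$, $g(z,w)=z+w$,
standard Gaussian noise, and $f_{\Out,t}(p,y;v)=p-y$. Put $\ell=k^{-1/2}$,
$\lambda=L^{-1/4}$, and $b=\ell L^{-1/3}$. Let $\psi(r)=r$ for $|r|\le b$ and
$\psi(r)=0$ for $|r|\ge2b$, with linear interpolation in between. The inner
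denoisers are
\[
f_{0}(r)=\frac{1-\lambda}{\lambda}\psi(\ell-r),\qquad
f_{1}(r)=\frac{\lambda M}{N}r,\qquad
f_{2}(r)=\max\{0,\ \ell-L^{3/4}|r-(1-\lambda)\ell|\}.
\]
The first stores the noise on $\cS$ in a vector of vanishing norm. The second
causes that noise to be subtracted. The third detects the cancellation.

\subsection{The Printed Assumptions}
Let $\bm{\omega}\sim\mathcal{N}(\bm{0},2\bm{I}_{N}/M)$, and let
$\bm{e}=\op(1)$, with $(\x,\bm{e})$ independent of $\bm{\omega}$. We claim that
\begin{equation}\label{trivial}
\|f_{j}(\x+\bm{\omega}+\bm{e})\|^{2}\pto0,\qquad
\bm{\omega}^{\T}f_{j}(\x+\bm{\omega}+\bm{e})\pto0
\end{equation}
for $j=0,1,2$, and that both limits also hold in mean when $\bm{e}=\bm{0}$. For
$j=1$ this follows from $\E\|\bm{\omega}\|^{2}=2N/M$ and $\lambda\to0$.

Let $j\in\{0,2\}$ and let $N$ be large. Then $|f_{j}|\le\ell$, and $f_{j}$
vanishes outside $[\ell/2,2\ell]$. We also have
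$\sup_{p}\E|f_{j}(p+\omega_{n})|=o(\ell)$. This holds because
$|f_{0}|\le\ell L^{-1/12}$, while $f_{2}$ has integral $\ell^{2}L^{-3/4}$ and
$\omega_{n}$ has density at most $\sqrt{M}$. Finally,
\begin{equation}\label{tail}
\Pr(|\omega_{n}|>\ell/4)\le2e^{-100L/64}=O(N^{-3/2}).
\end{equation}
So w.h.p.\ all $|\omega_{n}|\le\ell/4$. The output then vanishes outside
$\cS\cup\{n:|e_{n}|\ge\ell/4\}$, a set that is independent of $\bm{\omega}$ and
has size at most $2k$ w.h.p. It follows that
$\ell\|f_{j}(\x+\bm{\omega}+\bm{e})\|_{1}\pto0$, which implies (\ref{trivial}).
For $\bm{e}=\bm{0}$, the same bounds give
$\ell\,\E\|f_{j}(\x+\bm{\omega})\|_{1}\to0$, and $|\omega_{n}|\le2\ell$
wherever the output is non-zero. This proves the claim.

By induction, state evolution gives $Z_{t}=0$, $M_{t}=-Z-W$,
$\bar{\eta}_{t}=1$, $\bar{v}_{\Out,t}=2$, $\bm{\omega}_{t}=\bm{\omega}$,
$\bar{\xi}_{\In,t}=0$, and $\bar{v}_{\In,t+1}=1$ for $t\le2$. Since the
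denoisers are Lipschitz, the formulas of \cite{Tak} give the same values. The
printed Assumption~6, recalled in Remark~\ref{rem_inner}, follows from
(\ref{trivial}). The other printed assumptions are immediate.

\subsection{The Actual Iterates}
Here $\bm{m}_{t}=\A\xh_{t}-\bm{y}$ and $\x_{0}=\A^{\T}\bm{y}/M$. Given $\x$ and
$\bm{y}$, the entries of $\x_{0}$ outside $\cS$ are centered Gaussian with
variance $(2+\op(1))/M$. As in (\ref{tail}), they are all at most $\ell/4$ in
magnitude w.h.p. The entries in $\cS$ have mean $\ell$ and variance $O(1/M)$,
so $\|(\x_{0}-\x)_{\cS}\|=\Op(L^{-1/2})=\op(b)$. Hence, w.h.p., $\xh_{1}$ is
supported on $\cS$ and
\begin{equation}\label{stored}
\lambda(\xh_{1})_{\cS}=(1-\lambda)(\x-\x_{0})_{\cS}=\Op(L^{-1/2}).
\end{equation}

Next, $\xh_{2}=\lambda(M\xh_{1}-\A^{\T}\bm{m}_{1})/N$. The matrix
$\A\A^{\T}/N-\bm{I}$ has Frobenius norm $\Op(M/\sqrt{N})$, and $M$ is
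polylogarithmic in $N$. Thus both $\xh_{2}$ and $\A\xh_{2}+\lambda\bm{m}_{1}$
are $\op(N^{-1/3})$. All columns of $\A$ have norm at most $2\sqrt{M}$ w.h.p.,
since $Ne^{-M/2}\to0$. Consequently, uniformly over the entries,
\[
\x_{2}=(1-\lambda)\x_{0}+M^{-1}\A^{\T}\A(\lambda\xh_{1})+\op(N^{-1/3}).
\]

Let $\A_{\cS}$ consist of the columns indexed by $\cS$. The matrix
$\A_{\cS}^{\T}\A_{\cS}/M-\bm{I}$ has Frobenius norm $\Op(\sqrt{k/L})$. With
(\ref{stored}), this gives
$\|(\x_{2}-(1-\lambda)\x)_{\cS}\|=\Op(\sqrt{k}/L)$. Since $f_{2}$ is
$L^{3/4}$-Lipschitz and $f_{2}((1-\lambda)\ell)=\ell$, we obtain
$\|(\xh_{3}-\x)_{\cS}\|\pto0$. Outside $\cS$, all entries of $\x_{2}$ are at
most $\ell/4+\Op(L^{-1/2})$ in magnitude, so $\xh_{3}$ vanishes there w.h.p.
Hence $\|\xh_{3}-\x\|\pto0$.\hfill\IEEEQED

\section{Proof of Proposition~\ref{prop_Bayes}}\label{app_Bayes}
\subsection{Scalar Estimates}
Restrict $\tau$ to a compact interval in $(0,\infty)$ whose interior contains
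the thresholds considered. Let $\langle\cdot\rangle$ denote expectation under
the law of $U$ reweighted by $e^{-L(y-U)^{2}/\tau^{2}}$, and let
$\Lambda=\E[e^{-L(y-U)^{2}/\tau^{2}}]$ be the normalizing constant. Bayes' rule
gives
\begin{equation}\label{odds}
F=\pi\langle U\rangle,\qquad
\frac{\pi}{1-\pi}=\frac{k}{N-k}e^{Ly^{2}/\tau^{2}}\Lambda .
\end{equation}
We use four consequences, valid for large $N$.
\begin{enumerate}[label=(B\arabic*)]
\item We have $\pi\le2\exp\{L(y^{2}-d(y)^{2})/\tau^{2}-L\}$, where $d(y)$ is
the distance from $y$ to the support of $U$.

\item We have $\langle|U|^{p}\rangle\le C_{p}(1+|y|)^{p}$ for $p\ge1$. Indeed,
choose $K$ with $\Pr(|U|\le K)\ge1/2$. Then
$\Lambda\ge e^{-L(|y|+K)^{2}/\tau^{2}}/2$. On $|U-y|\ge2(|y|+K)$, the
normalized weight is therefore at most $2e^{-3L(y-U)^{2}/(4\tau^{2})}$.

\item Let $u$ be in the support of $U$, with $|u|\neq\bar{\tau}_{t}$. If
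$y\to u$ and $\tau\to\bar{\tau}_{t}$, then $\Lambda=e^{-o(L)}$. Hence
$\langle U\rangle\to u$ and $\pi\to1(|u|>\bar{\tau}_{t})$.

\item For bounded $y$, a change of $O(L^{-2})$ in $(y,\tau)$ changes $\pi$ and
$F$ by $O(\pi/L)$. Indeed, by (\ref{odds}) and (B2), the partial derivatives of
$\log\pi$ and $\langle U\rangle$ are $O(L)$.
\end{enumerate}

\subsection{Formulation}
We argue by induction on $t$. Take admissible inputs, and let $\bm{\chi}_{n}$
be the $n$th row of $\bm{H}_{t}/\sqrt{2L}$, written as a column. The $n$th
output in iteration $s\le t$ is $k^{-1/2}F(Y_{n,s};\tau_{s})$, where
\[
Y_{n,s}=u_{n}+\Omega_{n,s}+\epsilon_{n,s},\qquad
\Omega_{n,s}=\tau_{s}\bm{\theta}_{s}^{\T}\bm{\chi}_{n},\qquad
\bm{\theta}_{s}=\mathrm{sgn}(\bar{\eta}_{s})\frac{\bm{c}_{s}}{\|\bm{c}_{s}\|}.
\]
Here $u_{n}=\sqrt{k}x_{n}$,
$\tau_{s}=\sqrt{2kL/M}\,\|\bm{c}_{s}\|/|\bar{\eta}_{s}|\pto\bar{\tau}_{s}$, and
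$\sum_{n}\epsilon_{n,s}^{2}=\op(k)$. We omit the index $s$ when $s=t$.

For fixed $K>0$ we have $\Pr(\|\bm{\chi}_{n}\|>K)=e^{-(K^{2}+o(1))L}$. Since
$\gamma<1$, we can fix $K>1$ such that $\max_{n}\|\bm{\chi}_{n}\|\le K$ w.h.p.
For each $\kappa>0$, only $\op(k)$ rows have $\|\bm{\chi}_{n}\|>1+\kappa$.

Put $\rho=\E[U^{2}1(|U|<\bar{\tau}_{t})]$. We shall prove
\begin{gather}
\frac{1}{k}\sum_{n\in\cS}\{F(Y_{n})-u_{n}1(|u_{n}|>\bar{\tau}_{t})\}^{2}\pto0,
\label{on}\\
\frac{1}{k}\sum_{n\notin\cS}F(Y_{n})^{2}\pto0,\qquad
\frac{1}{k}\sum_{n\notin\cS}\tau\bm{\chi}_{n}F(Y_{n})-\rho\bm{\theta}\pto\bm{0}.
\label{off}
\end{gather}

Since $\sum_{n\in\cS}\|\bm{\chi}_{n}\|^{2}=\Op(k/L)$, the empirical law of
$(u_{n},Y_{n})$ over $\cS$ tends in $W_{2}$, in probability, to the law of
$(U,U)$. Thus (\ref{on}) follows from (B2), (B3), and (W).

\subsection{Zero Elements Without Perturbation}
We first prove (\ref{off}) with $\Omega_{n}$ in place of $Y_{n}$. Consider the
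sums over $n\notin\cS$ of
\begin{equation}\label{three}
\pi(\Omega_{n}),\qquad F(\Omega_{n})^{2},\qquad
\tau\bm{\chi}_{n}F(\Omega_{n}),
\end{equation}
each divided by $k$. For now let $(\bm{\theta},\tau)$ be deterministic. For a
test function $\psi$, Bayes' rule gives
\[
(N-k)\,\E[(\pi\psi)(\Omega)]=k\,\E[((1-\pi)\psi)(U+\Omega)].
\]
Take $\psi=1$, $\psi=\pi\langle U\rangle^{2}$, and $\psi=y\langle U\rangle$,
and note that $\E[\tau\bm{\chi}_{n}\mid\Omega_{n}]=\Omega_{n}\bm{\theta}$. The
first mean is at most $1$. As $\tau\to\bar{\tau}_{t}$, the other two are $o(1)$
and $\rho\bm{\theta}+o(1)$, by (B2), (B3), and dominated convergence.

Truncate the summands to $\|\bm{\chi}_{n}\|\le K$, which changes these means by
$o(1)$. Each summand is then bounded by $C\pi(\Omega_{n})$. By (B1),
\[
\E[\pi(\Omega)^{2}]\le\int_{|p|>\sqrt{2L}}e^{-p^{2}/2}\,dp
+4e^{-2L}\int_{|p|\le\sqrt{2L}}e^{p^{2}/2}\,dp\le\frac{Ce^{-L}}{\sqrt{L}}.
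\]
So the total variance of the summands is at most $Ck/\sqrt{L}$.

Bennett's inequality~\cite{Bennett} implies the following. A sum of independent
centered variables, each bounded by $B$ and with total variance at most $V$,
exceeds $r$ in magnitude with probability at most $2\{eV/(Br)\}^{r/B}$. Hence
each coordinate of a normalized sum deviates from its mean by more than
$\kappa$ with probability at most $2(C_{\kappa}/\sqrt{L})^{\kappa k/C}$. Since
$k\to\infty$, this is eventually smaller than any fixed negative power of $L$.

A union bound now covers an $L^{-2}$-net of pairs $(\bm{\theta},\tau)$, whose
size is polynomial in $L$. By (B4) and the bound on the first sum, rounding to
the net changes each normalized sum by $\Op(1/L)$, uniformly. The estimates
thus hold for the random pair $(\bm{\theta},\tau)$. This proves (\ref{off})
without perturbation, and also $\sum_{n\notin\cS}\pi(\Omega_{n})=\Op(k)$.

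\subsection{Influence of the Perturbation}
Let $\Delta_{n}=F(Y_{n})-F(\Omega_{n})$. To obtain (\ref{off}), it suffices to
show that $\sum_{n\notin\cS}(|\Delta_{n}|+\Delta_{n}^{2})=\op(k)$. By (B2),
w.h.p.\ $|\Delta_{n}|\le C(1+|\epsilon_{n}|)$ for all $n\notin\cS$, so any
$\op(k)$ indices can be discarded.

Fix a small $\kappa>0$. Discard the indices with $\|\bm{\chi}_{n}\|>1+\kappa$
or $\max_{s\le t}|\epsilon_{n,s}|>\kappa$. By (B4), the indices with
$|\epsilon_{n}|\le L^{-2}$ contribute $\Op(k/L)$. At most $kL^{4}$ indices
remain w.h.p. It is enough to show that, at these indices, $\pi(\Omega_{n})$
and $\pi(Y_{n})$ are at most $2e^{-\kappa'L}$ for some fixed $\kappa'>0$.

\subsubsection{Case (i)}
The continuous function $y^{2}-d(y)^{2}$ is strictly below $\bar{\tau}_{t}^{2}$
on $[-\bar{\tau}_{t},\bar{\tau}_{t}]$, and hence on a slightly larger compact
interval. For small $\kappa$, that interval contains $\Omega_{n}$ and $Y_{n}$
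w.h.p. The bound follows from (B1).

\subsubsection{Case (ii)}
By the induction hypothesis, the Gram matrix of $\x$ and the earlier outputs
has a nonsingular limit. Since $\bm{e}_{t}=\op(1)$ lies in their span,
\[
\epsilon_{n}=\sum_{s<t}\alpha_{s}F(Y_{n,s};\tau_{s})\quad\text{for }n\notin\cS,
\qquad\text{where }\alpha_{s}\pto0 .
\]
At a remaining index we therefore have $\pi(Y_{n,s};\tau_{s})>L^{-2}$ for some
$s<t$. By (B1), $|\bm{\theta}_{s}^{\T}\bm{\chi}_{n}|\ge1-C\kappa$. Together
with $\|\bm{\chi}_{n}\|\le1+\kappa$, this places $\bm{\chi}_{n}$ within
$C\sqrt{\kappa}$ of $\pm\bm{\theta}_{s}$. Hence
\begin{equation}\label{angle}
\max\{|\Omega_{n}|,|Y_{n}|\}
\le\tau\bigl(|\bm{\theta}_{s}^{\T}\bm{\theta}_{t}|+C\sqrt{\kappa}\bigr).
\end{equation}

The quantity $|\bm{\theta}_{s}^{\T}\bm{\theta}_{t}|$ tends to
$|\E[M_{s}M_{t}]|/(\bar{v}_{\Out,s}\bar{v}_{\Out,t})^{1/2}$. This limit is less
than one because $M_{t}$ is not a multiple of $M_{s}$. To see this, let $D$ be
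the residual of $Z_{t}$ after regression on $Z,Z_{1},\ldots,Z_{t-1}$.
Independence gives $\E[DM_{s}]=0$, whereas integration by parts gives
$\E[DM_{t}]=\E[D^{2}]>0$. For small $\kappa$, (\ref{angle}) and (B1) now give
the required bound. This completes the proof of (\ref{off}).

\subsection{Verification of the Assumptions}
Let $\x^{*}$ have entries $x_{n}1(|u_{n}|>\bar{\tau}_{t})$. By (\ref{on}) and
(\ref{off}), with and without perturbation, both
$f_{t}(\bm{r}_{t}+\bm{e}_{t})$ and $f_{t}(\bm{r}_{t})$ equal $\x^{*}+\op(1)$.
This proves Assumption~\ref{ass_in}(b).

Dominated convergence on $\cS$ and the means of (\ref{three}) give
\[
\E\|\bar{\x}_{t+1}-\x^{*}\|^{2}\to0,\qquad
\E[\bm{\omega}_{t}^{\T}\bar{\x}_{t+1}]\to\bar{\eta}_{t}\rho .
\]
Thus the limits in (\ref{SE_in}) exist and equal
\[
\mu_{0,t+1}=P-\rho,\qquad
\mu_{s+1,t+1}=\E[U^{2}1(|U|>\max\{\bar{\tau}_{s},\bar{\tau}_{t}\})],\qquad
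\bar{\xi}_{\In,t}=\frac{\bar{\eta}_{t}\rho}{\bar{v}_{\Out,t}}.
\]
This proves Assumption~\ref{ass_SE} and (\ref{SE_Bayes}). The weak law of large
numbers for $\{u_{n}\}_{n\in\cS}$ gives Assumption~\ref{ass_in}(a).

Finally, $\sum_{n\in\cS}\bm{\chi}_{n}F(Y_{n})=\Op(k/\sqrt{L})$ by (\ref{on})
and the Cauchy--Schwarz inequality. With (\ref{off}), we obtain
\[
\frac{\bm{H}_{t}^{\T}f_{t}(\bm{r}_{t}+\bm{e}_{t})}{\sqrt{M}}
=\frac{|\bar{\eta}_{t}|}{\|\bm{c}_{t}\|}\cdot\frac{1}{k}
\sum_{n=1}^{N}\tau\bm{\chi}_{n}F(Y_{n})
=\bar{\xi}_{\In,t}\bm{c}_{t}+\op(1),
\]
which is Assumption~\ref{ass_in}(c).\hfill\IEEEQED

\begin{thebibliography}{99}
\bibitem{DMM} D.~L. Donoho, A.~Maleki, and A.~Montanari, ``Message-passing
algorithms for compressed sensing,'' \emph{Proc. Nat. Acad. Sci.}, vol.~106,
2009.

\bibitem{Rangan} S.~Rangan, ``Generalized approximate message passing for
estimation with random linear mixing,'' in \emph{Proc. IEEE Int. Symp. Inf.
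Theory}, 2011.

\bibitem{BM} M.~Bayati and A.~Montanari, ``The dynamics of message passing on
dense graphs, with applications to compressed sensing,'' \emph{IEEE Trans. Inf.
Theory}, vol.~57, 2011.

\bibitem{JM} A.~Javanmard and A.~Montanari, ``State evolution for general
approximate message passing algorithms, with applications to spatial
coupling,'' \emph{Inf. Inference}, vol.~2, 2013.

\bibitem{Bolthausen} E.~Bolthausen, ``An iterative construction of solutions of
the TAP equations for the Sherrington--Kirkpatrick model,'' \emph{Commun. Math.
Phys.}, vol.~325, 2014.

\bibitem{Feng} O.~Y. Feng, R.~Venkataramanan, C.~Rush, and R.~J. Samworth, ``A
unifying tutorial on approximate message passing,'' \emph{Found. Trends Mach.
Learn.}, vol.~15, 2022.

\bibitem{BMN} R.~Berthier, A.~Montanari, and P.-M. Nguyen, ``State evolution
for approximate message passing with non-separable functions,'' \emph{Inf.
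Inference}, vol.~9, 2020.

\bibitem{Lu} Y.~M. Lu, ``Householder Dice: A matrix-free algorithm for
simulating dynamics on Gaussian and random orthogonal ensembles,''
arXiv:2101.07464, 2021.

\bibitem{LW22} G.~Li and Y.~Wei, ``A non-asymptotic framework for approximate
message passing in spiked models,'' arXiv:2208.03313, 2022.

\bibitem{LW24} G.~Li and Y.~Wei, ``A non-asymptotic distributional theory of
approximate message passing for sparse and robust regression,''
arXiv:2401.03923, 2024.

\bibitem{CSX} Y.~Chen, Y.~Shen, and X.~Xu, ``Approximate message passing with
random initialization for phase retrieval,'' arXiv:2608.01654, 2026.

\bibitem{Reeves} G.~Reeves, ``Dimension-free bounds for generalized first-order
methods via Gaussian coupling,'' arXiv:2508.10782, 2025.

\bibitem{Truong} L.~V. Truong, ``Fundamental limits and algorithms for sparse
linear regression with sublinear sparsity,'' \emph{J. Mach. Learn. Res.},
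vol.~24, no.~64, 2023.

\bibitem{Tak} K.~Takeuchi, ``Generalized approximate message-passing for
compressed sensing with sublinear sparsity,'' arXiv:2409.06320, 2024.

\bibitem{TakO} K.~Takeuchi, ``Generalized orthogonal approximate
message-passing for sublinear sparsity,'' arXiv:2512.03326, 2025.

\bibitem{Villani} C.~Villani, \emph{Optimal Transport: Old and New}. Springer,
2009.

\bibitem{RTA} K.~R.~R. Ranasinghe, T.~Takahashi, and G.~T.~F. de~Abreu, ``On
the state evolution of approximate message passing with discontinuous
denoisers,'' arXiv:2610.08256, 2026.

\bibitem{JS} I.~M. Johnstone and B.~W. Silverman, ``Needles and straw in
haystacks: Empirical Bayes estimates of possibly sparse sequences,'' \emph{Ann.
Statist.}, vol.~32, 2004.

\bibitem{Bennett} G.~Bennett, ``Probability inequalities for the sum of
independent random variables,'' \emph{J. Amer. Statist. Assoc.}, vol.~57, 1962.
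\end{thebibliography}

\end{document}
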